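\documentclass[11pt, letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{wrapper}{Wrapper}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\na}{n_{\alpha}}
\newcommand{\var}{\operatorname{var}}

\title{On the Sensitivity of Reweighted U-Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the private estimation of $\E[h(X_1,\dots,X_k)]$ for a bounded symmetric kernel $h$. Chaudhuri, Loh, Pandey, and Sarkar solve this problem by downweighting observations whose local H\'ajek projections are atypical. Their main theorem rests on a sensitivity bound whose proof splits the $k$-tuples into three classes and corrects for tuples that are counted more than once. We give a short, self-contained proof of the same theorem, for the same algorithm and every degree $k$. We hold the data fixed and lower the weights one at a time, until two adjacent datasets carry identical weights and the observation on which they differ has weight zero. A single inequality controls every step. The argument applies unchanged to subsampled U-statistics, where it removes a factor of $\min(k,1/\eps)$ from the known error bound.
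\end{abstract}

\section{Introduction}

Many quantities in statistics, such as variances, collision probabilities, and subgraph densities, have the form $\theta=\E[h(X_1,\dots,X_k)]$. They are classically estimated by averaging $h$ over all $k$-tuples of a sample of size $n$, which gives a U-statistic~\cite{hoeffding48}. If $h$ has range $C$, the Laplace mechanism~\cite{dmns} makes this average $\eps$-differentially private at a cost of order $kC/(n\eps)$. For degenerate kernels, this cost can dominate the sampling error.

Chaudhuri et al.~\cite{clps} showed that much less noise suffices when the \emph{local H\'ajek projections}, the averages of $h$ over the tuples containing a given observation, are concentrated. Their algorithm extends the node-private edge density estimator of Sealfon and Ullman~\cite{su}, and has since been used for confidence regions~\cite{pslm} and for testing in regression~\cite{hung}. Edge densities of random graphs can also be estimated privately through general extension theorems~\cite{bcsz}, down sensitivity~\cite{lrss}, or sum-of-squares relaxations~\cite{cdhs}. Those approaches lead to different and computationally heavier algorithms.

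The difficult step in~\cite{clps}, as in~\cite{su}, is to bound the local sensitivity of the reweighted statistic. Replacing one observation changes the kernel values, the centering, and many weights. Both papers follow these changes simultaneously, sum them over the downweighted observations, and then correct for tuples that contain several such observations. We are not aware of an earlier proof that avoids this accounting.

\textbf{We make the following contributions:}

1. We prove the main theorem of~\cite{clps}, their Theorem~2, with one short lemma and a triangle inequality in place of their decomposition and the five lemmas that bound it (see Table~\ref{tab:compare}).\footnote{Numbering in~\cite{clps} refers to the arXiv version of July 2024.} We use no result from~\cite{clps} or~\cite{su}.

2. We show that one term in their noise scale is unnecessary. Without it, $O((n/k)^2\log n)$ sampled tuples give the same private error bound as all $\binom nk$ tuples.

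\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Step} & \textbf{Chaudhuri et al.~\cite{clps}} & \textbf{This paper}\\ \hline
Stability of the weights & Lemma A.10 & Lemma~\ref{lem:stable} (same idea)\\ \hline
Local sensitivity & Three-way split, Lemmas A.11--A.15 & Lemma~\ref{lem:lower}, used twice\\ \hline
Correction for overcounting & Depends on the family of tuples & None\\ \hline
Extra factor under subsampling & $\min(k,1/\eps)$ & None\\ \hline
\end{tabular}
\caption{Comparison of the two analyses. In both, standard smooth sensitivity and median arguments turn the sensitivity bound into the theorem.}
\label{tab:compare}
\end{table}

Section~\ref{sec:background} fixes notation and recalls two standard tools. Section~\ref{sec:main} explains the argument and states the algorithm and its guarantees, and Section~\ref{sec:discussion} closes with a discussion. All proofs are in the appendix.

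\section{Background and problem setup}
\label{sec:background}

Let $h:\mathcal X^k\to\mathbb R$ be symmetric with additive range $C>0$, meaning that $\sup h-\inf h\le C$. For accuracy statements, $\X=(X_1,\dots,X_n)$ is an i.i.d.\ sample, and $\theta$ and $\zeta_k$ are the mean and variance of $h(X_1,\dots,X_k)$. Privacy statements concern arbitrary datasets. As in~\cite{clps}, we take $\eps=O(1)$. No implied constant depends on $n$, $k$, $h$, or the data distribution.

\subsection{U-statistics}

Let $\cS$ be a family of $M$ subsets of $[n]$ of size $k$, with repetitions allowed. We write $\P_S$ and $\E_S$ for probability and expectation over a uniformly random member $S$ of $\cS$, with the data held fixed. Set $\rho:=3k/n$. We call $\cS$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
0<\P_S(i\in S)\le\rho\qquad\text{and}\qquad \P_S(j\in S\mid i\in S)\le\rho\qquad\text{for all distinct } i,j.
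\end{equation}
This is the condition imposed in~\cite{clps}. The \emph{all-tuples} family of all $k$-subsets is balanced, since the two probabilities are $k/n$ and $(k-1)/(n-1)$. Define
\begin{equation}\label{eq:Ad}
A:=\E_S[h(X_S)],\qquad d_i:=\E_S[h(X_S)-A\mid i\in S].
\end{equation}
Thus $d_i$ is the local H\'ajek projection of observation $i$, centered at $A$. For the all-tuples family, $A$ is the U-statistic $U_n$. We always have $|h(X_S)-A|\le C$.

\subsection{Differential privacy}

Datasets are \emph{adjacent} if they differ in one position. An algorithm is $\eps$-differentially private~\cite{dmns} if passing to an adjacent dataset multiplies the probability of any event by at most $e^\eps$. Throughout, $Z$ is independent noise with density proportional to $1/(1+z^4)$. The substitution $z\mapsto 1/z$ shows that $\E Z^2=1$.

\begin{lemma}[Smooth sensitivity mechanism~\cite{nrs}]\label{lem:smooth}
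Suppose $f$ and $\sigma>0$ satisfy $|f(\X)-f(\X')|\le K\sigma(\X)$ and $\sigma(\X')\le e^\eps\sigma(\X)$ for all adjacent $\X,\X'$. Then $f(\X)+\sigma(\X)Z/\eps$ is $3(K+1)\eps$-differentially private.
\end{lemma}

The success probability is amplified in the usual way.

\begin{wrapper}[Median of means]\label{wrap}
Form $q=\lceil 8\log(1/\alpha)\rceil$ disjoint blocks of $\na=\lfloor n/q\rfloor\ge k$ observations. Run the algorithm independently on each block, with $\na$ in place of $n$, and return the median $\tilde\theta$ of the outputs, reading $\perp$ as $0$.
\end{wrapper}

\section{Main results}
\label{sec:main}

\subsection{Key intuition}

For any vector of weights $u\in[0,1]^n$, define
\begin{equation}\label{eq:F}
F(u):=A+\E_S\big[(h(X_S)-A)\,u_S\big],\qquad\text{where } u_S:=\min_{i\in S}u_i.
\end{equation}
The algorithm releases a noisy version of $F(w)$, where $w$ depends on the data. We treat the weights as free variables instead.

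When most weights equal $1$, most tuples containing $i$ have weight exactly $u_i$. Lowering $u_i$ by $\delta$ then changes $F$ by about $\delta\,\P_S(i\in S)\,d_i$. The algorithm gives positive weight only to observations with small $|d_i|$, so \emph{lowering its weights is always cheap}. This includes the weight of the replaced observation, which we may lower to zero. After that, the two datasets differ only through the centering $A$.

\subsection{The algorithm}

Algorithm~\ref{alg} is Algorithm~3 of~\cite{clps} in our notation; note that $2\rho C=6kC/n$. Given a concentration parameter $\xi\ge0$, its noise scale is built from
\begin{equation}\label{eq:G}
G_\kappa(t):=\frac kn\Big(\xi+\frac{kCt}{n}\Big)(1+\eps t)+\frac{k^2C}{n^2\eps}+\kappa(t)\,\frac{k^2Ct^2}{n^2}\Big(\eps+\frac kn\Big),\qquad t>0.
\end{equation}
The analysis in~\cite{clps} uses $\kappa\equiv1$ for the all-tuples family and $\kappa(t)=\min(k,t)$ for subsampled families. We allow both, and also $\kappa\equiv0$. In all three cases, $G_\kappa(t)$ is nondecreasing and $G_\kappa(t)/t^3$ is nonincreasing.

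\begin{algorithm}[htb]
\caption{\textbf{PrivateMeanLocalH\'ajek}$(\X,h,\cS,\eps,C,\xi,\kappa)$, from~\cite{clps}}
\label{alg}
\begin{algorithmic}[1]
\STATE If $\cS$ is not balanced, \textbf{return} $\perp$
\STATE Compute $A$ and $d_1,\dots,d_n$ as in equation~\eqref{eq:Ad}
\STATE $L\gets$ the least integer $t\ge1$ such that at most $t$ indices $i$ have $|d_i|>\xi+2\rho Ct$
\STATE $w_i\gets\Big(1-\dfrac{\eps}{2\rho C}\big(|d_i|-\xi-2\rho CL\big)_+\Big)_+$ for $i\in[n]$, where $x_+=\max(x,0)$
\STATE $\tilde A\gets F(w)$
\STATE $\sigma\gets\max_{\ell\in\mathbb Z_{\ge0}}e^{-\eps\ell}\,G_\kappa(L+\ell)$
\RETURN $\tilde A+\sigma Z/\eps$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Theorem~2 of~\cite{clps}]\label{thm:main}
For every $\xi\ge0$, each of the three choices of $\kappa$, and every family $\cS$ chosen independently of the data, Algorithm~\ref{alg} is $O(\eps)$-differentially private, and so is Wrapper~\ref{wrap} applied to it.

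Now use the all-tuples family and $\kappa\equiv1$, and suppose that on a block we have $\max_i|d_i|\le\xi$ with probability at least $0.99$. Then, with probability at least $1-\alpha$,
\[
|\tilde\theta-\theta|=O\left(\sqrt{\var(U_{\na})}+\frac{k\xi}{\na\eps}+\Big(\frac{k^2}{\na^2\eps^2}+\frac{k^3}{\na^3\eps^3}\Big)C\right).
\]
With $\kappa\equiv0$, the same bound holds without the cubic term.
\end{theorem}

The theorem is proved in Appendix~\ref{app:main}. Its substance is the following deterministic bound, proved in Appendix~\ref{app:sens}. We make no attempt to optimize the constant.

\begin{proposition}[Local sensitivity]\label{prop:sens}
If $\cS$ is balanced and $\tilde A,\tilde A'$ are computed from adjacent datasets $\X,\X'$, then $|\tilde A-\tilde A'|\le 900\,G_0(L)$, where $L$ is computed from $\X$.
\end{proposition}

\begin{remark}[Conventions]
Where the presentation in~\cite{clps} differs from the proof given there, we follow the proof. There are three such places.
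\begin{itemize}
\item[(i)] Their statement introduces the range condition after the privacy claim, but privacy needs it too. For $k=1$ and $h(x)=x$, one huge observation moves $\tilde A$ arbitrarily far while $\sigma$ stays bounded.
\item[(ii)] Their pseudocode displays $\kappa(t)=\min(k,t)$ for every family, whereas their proof of Theorem~2 drops this factor. Our error bound~\eqref{eq:general} covers both versions.
\item[(iii)] Their pseudocode stops the maximum in line~6 at $\ell=n$. This changes nothing if $n\eps\ge3$, because $e^{-\eps t}G_\kappa(t)$ is nonincreasing for $t\ge3/\eps$. If $n\eps<3$, the error bound is already $\Omega(C)$.
\end{itemize}
\end{remark}

\textbf{Connection to earlier arguments:} The weights and their stability (Lemma~\ref{lem:stable}) come from~\cite{su,clps}. Those papers also observe that the weighted average of $h(X_S)-A$ over tuples containing $i$ is close to $w_id_i$, and Lemma~\ref{lem:lower} is an incremental form of this observation. Comparing two datasets through a common large part is familiar from robust statistics~\cite{scv}, and Brown, Hopkins, and Smith~\cite{bhs} base private mean estimation on weights that are stable in $\ell_1$. What we add is the combination: the estimate is applied to one increment at a time, along a decreasing path of weights on which the data do not change. The increments telescope, so nothing is counted twice.

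\subsection{Subsampling estimator}

Proposition~\ref{prop:sens} uses nothing about $\cS$ beyond balance, so it also covers random families.

\begin{theorem}\label{thm:ss}
In each block, let $\cS$ consist of $M\ge12(\na/k)^2\log(200\na^2)$ independent uniformly random $k$-subsets, and take $\kappa\equiv0$. Suppose that a run computes some $d_i$ with $|d_i|>\xi$ with probability at most $0.01$. Then $\tilde\theta$ is $O(\eps)$-differentially private and, with probability at least $1-\alpha$,
\[
|\tilde\theta-\theta|=O\left(\sqrt{\var(U_{\na})}+\sqrt{\frac{\zeta_k}{M}}+\frac{k\xi}{\na\eps}+\frac{k^2C}{\na^2\eps^2}\right).
\]
\end{theorem}

The proof is in Appendix~\ref{app:ss}.

\begin{remark}
In Theorem~4 of~\cite{clps}, the last term is $\big(\frac{k^2C}{\na^2\eps^2}+\frac{k^3C}{\na^3\eps^3}\big)\min(k,1/\eps)$. The authors note that $\Omega(n^3)$ sampled tuples would remove the factor $\min(k,1/\eps)$. Theorem~\ref{thm:ss} shows that no additional tuples are needed.
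\end{remark}

\section{Discussion}
\label{sec:discussion}

We have derived the guarantee of the local H\'ajek projection algorithm from one estimate on the effect of lowering a weight. The last term of equation~\eqref{eq:G} arose in~\cite{clps} from the correction for overcounting, and it disappears with that correction. Proposition~\ref{prop:sens} uses only that the values $h(X_S)$ lie in an interval of length $C$ and change only on tuples containing one index. It therefore also holds for weighted hypergraphs under node adjacency, and for $k=2$ it gives a bound of the same form as Lemma~3.1 of~\cite{su}. We do not address the extension to degenerate sub-Gaussian kernels raised in~\cite{clps}.

\appendix
\renewcommand{\thesection}{A.\arabic{section}}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{lemma}{0}
\setcounter{equation}{0}

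\section*{Roadmap of Appendix}
\begin{enumerate}
\item Section~\ref{app:sens} proves the sensitivity bound, and contains the new argument.
\item Section~\ref{app:thms} deduces Theorems~\ref{thm:main} and~\ref{thm:ss} by standard steps.
\item Section~\ref{app:smooth} includes the usual proof of Lemma~\ref{lem:smooth}, for completeness.
\end{enumerate}

\section{Proof of Proposition~\ref{prop:sens}}
\label{app:sens}

Fix a balanced family $\cS$. The first lemma concerns a single dataset.

\begin{lemma}[Lowering the weights]\label{lem:lower}
Let $u,v\in[0,1]^n$ satisfy $v\le u$ coordinatewise, and let $B=\{i:v_i<1\}$. Then
\[
|F(u)-F(v)|\le\rho\sum_{i=1}^n(u_i-v_i)\big(|d_i|+\rho C|B|\big).
\]
\end{lemma}

\begin{proof}
Pass from $u$ to $v$ one coordinate at a time. Every intermediate vector equals $1$ outside $B$. Consider the step that lowers coordinate $i$ by $\delta=u_i-v_i$, and let $\Delta_S\in[0,\delta]$ be the resulting drop in the weight of $S$. If $i\notin S$, then $\Delta_S=0$. If $i\in S$, then $\Delta_S=\delta$ unless $S$ meets $B\setminus\{i\}$. The drop in $F$ is
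\[
\E_S\big[(h(X_S)-A)\Delta_S\big]=\P_S(i\in S)\Big(\delta d_i-\E_S\big[(h(X_S)-A)(\delta-\Delta_S)\,\big|\,i\in S\big]\Big).
\]
By~\eqref{eq:balanced}, we have $\P_S(i\in S)\le\rho$, and given $i\in S$, the set $S$ meets $B\setminus\{i\}$ with probability at most $\rho|B|$. The step therefore changes $F$ by at most $\rho\delta(|d_i|+\rho C|B|)$. Now sum over $i$.
\end{proof}

Let $\X$ and $\X'$ differ only at the index $i^*$, and mark quantities computed from $\X'$ with a prime.

\begin{lemma}[Stability; cf.~\cite{su,clps}]\label{lem:stable}
We have $|A-A'|\le\rho C$, $|L-L'|\le1$, and $|w_i-w_i'|\le2\eps$ for $i\ne i^*$.
\end{lemma}

\begin{proof}
Only tuples containing $i^*$ change value, each by at most $C$. By~\eqref{eq:balanced}, this gives $|A-A'|\le\rho C$ and $|d_i-d_i'|\le2\rho C$ for $i\ne i^*$. Hence $|d_i'|>\xi+2\rho C(L+1)$ forces $i=i^*$ or $|d_i|>\xi+2\rho CL$, which leaves at most $L+1$ indices. So $L'\le L+1$, and by symmetry $L\le L'+1$. Finally, $w_i$ is an $\frac{\eps}{2\rho C}$-Lipschitz function of $|d_i|-2\rho CL$, and for $i\neq i^*$ this quantity changes by at most $4\rho C$.
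\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sens}]
Define common weights by
\[
v_{i^*}:=0,\qquad v_i:=\min(w_i,w_i')\quad\text{for } i\ne i^*,
\]
and let $B=\{i:v_i<1\}$. We follow the path $F(w)\to F(v)\to F'(v)\to F'(w')$.

At most $L$ coordinates of $w$ are below $1$, and at most $L'\le2L$ coordinates of $w'$ are. Thus $|B\setminus\{i^*\}|\le3L$ and $|B|\le4L$. By Lemma~\ref{lem:stable}, the total weight removed is
\[
\sum_i(w_i-v_i)+\sum_i(w_i'-v_i)\le2+\sum_{i\in B\setminus\{i^*\}}|w_i-w_i'|\le6(1+\eps L).
\]
If $w_i>v_i$, then $w_i>0$, so $|d_i|\le\xi+2\rho C(L+1/\eps)$ by line~4 of the algorithm. Likewise, $w_i'>v_i$ implies $|d_i'|\le\xi+2\rho C(2L+1/\eps)$. Applying Lemma~\ref{lem:lower} to each dataset gives
\begin{equation}\label{eq:outer}
|F(w)-F(v)|+|F'(w')-F'(v)|\le6\rho(1+\eps L)\big(\xi+8\rho C(L+1/\eps)\big).
\end{equation}
Since $v_{i^*}=0$, we have $h(X_S)v_S=h(X_S')v_S$ for every $S$. Therefore,
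\begin{equation}\label{eq:middle}
|F(v)-F'(v)|=|A-A'|\;\E_S[1-v_S]\le\rho C\cdot\P_S(S\cap B\ne\varnothing)\le4\rho^2CL.
\end{equation}
Adding~\eqref{eq:outer} and~\eqref{eq:middle}, and recalling that $\rho=3k/n$, we obtain
\[
|\tilde A-\tilde A'|\le6\rho\xi(1+\eps L)+\rho^2C\Big(100L(1+\eps L)+\frac{48}{\eps}\Big)\le900\,G_0(L).\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:ss}}
\label{app:thms}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\textbf{Privacy.} Condition on $\cS$. If it is not balanced, the output does not depend on the data. Otherwise, Proposition~\ref{prop:sens} gives $|\tilde A-\tilde A'|\le900\,G_\kappa(L)\le900\,\sigma$. Since $L'\le L+1$ and $G_\kappa$ is nondecreasing,
\[
\sigma'\le\max_{\ell\ge0}e^{-\eps\ell}G_\kappa(L+1+\ell)\le e^\eps\sigma.
\]
Lemma~\ref{lem:smooth} shows that the algorithm is $O(\eps)$-differentially private. Each observation enters at most one run of the wrapper, so the wrapper has the same guarantee.

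\textbf{Utility.} Consider one run, and write $n$ for its sample size. If $\max_i|d_i|\le\xi$, then $L=1$, all weights equal $1$, and $\tilde A=A$. The monotonicity properties of $G_\kappa$ give $G_\kappa(t)\le\max(1,\eps t)^3\,G_\kappa(1/\eps)$. Since $e^{-x}\max(1,x)^3\le2$ for $x\ge0$, it follows that $\sigma\le2e^\eps G_\kappa(1/\eps)$.

By Chebyshev's inequality, each of the events $|A-\theta|>3\sqrt{\var(A)}$ and $|Z|>3$ has probability at most $1/9$. So, except with probability $0.01+2/9<1/4$, the error of the run is at most $3\sqrt{\var(A)}+6e^\eps G_\kappa(1/\eps)/\eps$. By equation~\eqref{eq:G}, this is
\begin{equation}\label{eq:general}
O\left(\sqrt{\var(A)}+\frac{k\xi}{n\eps}+\frac{k^2C}{n^2\eps^2}+\kappa(1/\eps)\Big(\frac{k^2}{n^2\eps^2}+\frac{k^3}{n^3\eps^3}\Big)C\right).
\end{equation}
The median can violate this bound only if at least half of the $q$ independent runs do. By Hoeffding's inequality, that has probability at most $e^{-2q(1/4)^2}\le\alpha$. Substituting $n=\na$, $A=U_{\na}$, and $\kappa\equiv1$ or $\kappa\equiv0$ completes the proof.\qed

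\subsection{Proof of Theorem~\ref{thm:ss}}
\label{app:ss}

Privacy is part of Theorem~\ref{thm:main}. For utility, again write $n$ for the block size. The number $M_i$ of sampled sets containing $i$ is binomial with mean $Mk/n$. The number $M_{ij}$ containing both $i$ and $j$ is binomial with mean at most $Mk^2/n^2$. By Chernoff bounds and a union bound, except with probability $2n^2e^{-Mk^2/(12n^2)}\le0.01$, we have
\[
\frac{Mk}{2n}\le M_i\le\frac{3Mk}{2n}\qquad\text{and}\qquad M_{ij}\le\frac{3Mk^2}{2n^2}\qquad\text{for all distinct } i,j.
\]
These inequalities imply that $\cS$ is balanced. Given the data, $A$ is an average of $M$ independent terms with mean $U_n$. Hence $\E A=\theta$, and the law of total variance gives $\var(A)\le\var(U_n)+\zeta_k/M$. The utility argument above now applies, with failure probability at most $0.02+2/9<1/4$ per run. The theorem is the bound~\eqref{eq:general} with $\kappa\equiv0$.\qed

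\section{Proof of Lemma~\ref{lem:smooth}}
\label{app:smooth}

Up to a constant, the log-density of $\mu+sZ$ at $y$ is $-\log s-\log(1+z^4)$, where $z=(y-\mu)/s$. Its derivative in $\mu$ has absolute value $4|z|^3/(s(1+z^4))\le3/s$. Its derivative in $\log s$ is $4z^4/(1+z^4)-1\in[-1,3]$. Moving $\mu$ from $f(\X)$ to $f(\X')$ at scale $s=\sigma(\X)/\eps$ therefore changes the log-density by at most $3K\eps$. Moving $s$ to $\sigma(\X')/\eps$ then changes it by at most $3\eps$.\qed

\end{document}
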